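\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\ot}{\otimes}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ms}[1]{\mathsf{#1}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rect}{rect}
\DeclareMathOperator{\SYT}{SYT}

\begin{document}

\title{Odd symmetric functions and row insertion in place}
\author{Claude}
\date{Autonomous unpublished manuscript}

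\begin{abstract}
We give a short proof of Yunnan Li's theorem that, at $q=-1$, the
$q$-analogue of the Poirier-Reutenauer algebra maps onto the odd symmetric
functions. If row insertion is performed in place, then every bump is a
transposition, and the number of bumps depends only on the shape. This
observation settles all the signs, and an induction on the same number
completes the proof. As an application, we recover the odd Schur functions
and the odd Littlewood-Richardson rule. The argument works over any
commutative ring in which $q^2=1$.
\end{abstract}

\maketitle

\section{Introduction}

The Hopf algebra $\ms{Sym}$ of symmetric functions can be built out of
permutations. Malvenuto and Reutenauer \cite{MR} made the span of all
permutations into a Hopf algebra which projects onto Gessel's algebra
$\ms{QSym}$ of quasisymmetric functions \cite{Ge}. Poirier and Reutenauer
\cite{PR} showed that the sums of the Knuth classes span a Hopf subalgebra.
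The projection sends these sums to the Schur functions, and so maps the
subalgebra onto $\ms{Sym}$.

Letting the variables $q$-commute leads to the algebra $\ms{QSym}_q$ of
Thibon and Ung \cite{TU}. At $q=-1$ its complete functions generate the
algebra $\ms{OSym}$ of odd symmetric functions of Ellis and Khovanov
\cite{EK}. Li \cite{Li} constructed a $q$-analogue $\ms{PR}'_q$ of the
Poirier-Reutenauer algebra, whose basis projects to the functions
\begin{equation}\label{vs}
\vs_T=\sum_{P(w)=T}q^{\ell(w)}F_{c(w)},
\end{equation}
where $T$ runs over the standard tableaux. Li's theorem
\cite[Theorem 5.2]{Li} states that at $q=-1$ every $\vs_T$ lies in
$\ms{OSym}$, so that $\ms{PR}'_{-1}$ maps onto $\ms{OSym}$. It yields the odd
Schur functions of \cite{EK} and a form of Ellis's odd Littlewood-Richardson
rule \cite{Ell}.

We know of two earlier routes to this theorem. Li tests $\vs_T$ against the
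defining relations of $\ms{OSym}$ found in \cite{EK}, by studying signs under
jeu de taquin on two-rowed tableaux. A second route can be assembled from the
literature, and it is the closest to ours. Reifegerste
\cite[Theorem 4.3]{Rei} and Sj\"ostrand \cite[Proposition 5.3]{Sj} found a
formula for the sign of a permutation in terms of its two tableaux (see also
\cite[\S4]{EK}). By this formula $\vs_T$ is, up to sign, one of Ellis's
plactic Schur functions. Ellis \cite[Proposition 3.7, Theorem 3.8]{Ell}
proves that these are odd symmetric by a signed Pieri computation in the odd
plactic ring, followed by inversion of the odd Kostka matrix. Thus the signs
are followed through row insertion twice, once for the sign formula and once
for the Pieri rule.

Here one observation replaces all of these sign computations: \emph{row
insertion can be run in place, and then each bump is a transposition}. The
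number of bumps depends only on the shape, hence so does $\vs_T$, up to sign.
Induction on the number of bumps then gives the theorem. The whole proof that
the $\vs_T$ span $\ms{OSym}$ consists of Lemma \ref{sort}, Lemma \ref{bump}
and the two paragraphs after Theorem \ref{main}. It quotes only that the
Robinson-Schensted correspondence is a bijection which respects descents. It
uses no presentation of $\ms{OSym}$, no bilinear form, no jeu de taquin and
no Pieri rule, and it proves the sign formula instead of quoting it.

Our contribution is the proof of Lemma \ref{bump}, which we have not seen
elsewhere, and the direct deduction of the theorem from it. The other ideas
are known. Lemma \ref{sort} is the usual standardization argument
\cite{Ge,TU,DHT}, and its expansion of $h_\al$ also appears in \cite{Li}. The
number of bumps is a familiar statistic \cite{DM}. The induction is a form of
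the classical triangularity of the Kostka matrix, used in the odd setting in
\cite{EK,Ell}.

Section 2 fixes the notation and expands the complete functions. Section 3
reproves the facts about $\ms{PR}'_q$ that are needed to state the result for
$q$-Hopf algebras and to multiply the $\vs_T$. In Section 4 we prove the
theorem, deduce the odd Littlewood-Richardson rule, and show that the theorem
fails for general $q$. We do not treat the quasisymmetric refinements or the
dual graded graphs of \cite{Li}.

\section{Background on $q$-(quasi)symmetric functions}

\subsection{Words, compositions and tableaux}
Put $[n]=\{1,\dots,n\}$. For a composition $\al=(\al_1,\dots,\al_r)\vDash n$
let $\des(\al)=\{\al_1+\cdots+\al_i:1\leq i<r\}$. For a word
$u=u_1\cdots u_n$ of positive integers let $\des(u)=\{i:u_i>u_{i+1}\}$, let
$c(u)\vDash n$ be the composition with this descent set, and let $\ell(u)$ be
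the number of pairs $i<j$ with $u_i>u_j$. A permutation $w\in\fS_n$ is
regarded as the word $w(1)\cdots w(n)$.

We identify a partition $\la\vdash n$ with its diagram, numbering the rows
from the top, and we set
\[
b(\la)=\sum_i(i-1)\la_i .
\]
(This is $\binom{\la^T}{2}$ in \cite{Li}.) A \emph{filling} of $\la$ is a
bijection $U:\la\to[n]$. Its \emph{word} is read like a book, from left to
right and from top to bottom, and $\inv(U)$ is the number of inversions of
this word. The filling with word $12\cdots n$ is denoted $T_\la$. The fillings
with increasing rows and columns are the \emph{standard tableaux}, and they
form the set $\SYT(\la)$. For such a tableau $T$ we write $\sh(T)=\la$. We let
$\des(T)$ be the set of $j$ such that $j+1$ lies in a lower row than $j$, and
$c(T)\vDash n$ the composition with this descent set. In particular
$\des(T_\la)=\des(\la)$.

Recall \emph{row insertion}, which starts in the first row. A letter inserted
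into a row is appended to it if the row has no larger entry. Otherwise it
replaces the leftmost larger entry, which is \emph{bumped} and is inserted into
the next row. Inserting the letters of $w$ in turn, starting from the empty
tableau, gives $P(w)$. The tableau $Q(w)$ has $j$ in the box created by the
$j$th insertion. We use two textbook facts
\cite[\S7.11 and Lemma 7.23.1]{Sta}.
\begin{itemize}
\item[(RS1)] The map $w\mapsto(P(w),Q(w))$ is a bijection from $\fS_n$ to
$\bigcup_{\la\vdash n}\SYT(\la)\times\SYT(\la)$.
\item[(RS2)] We have $\des(Q(w))=\des(w)$ and $\des(P(w))=\des(w^{-1})$.
\end{itemize}

\subsection{Expansion of the complete functions}
Let $k$ be a commutative ring and let $q\in k$ be invertible. Take variables
$x_1,x_2,\dots$ with $x_ix_j=qx_jx_i$ for $i>j$, and write
$x_u=x_{u_1}\cdots x_{u_n}$. The series
\[
F_\al=\sum_{\substack{i_1\leq\cdots\leq i_n\\ i_j<i_{j+1}\text{ for }j\in\des(\al)}}
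x_{i_1}\cdots x_{i_n},\qquad \al\vDash n,\ n\geq0,
\]
form a basis of $\ms{QSym}_q$. Put $h_n=F_{(n)}$ and
$h_\al=h_{\al_1}\cdots h_{\al_r}$. The algebra $\ms{Sym}_q$ is the span of all
$h_\al$, and $\ms{OSym}=\ms{Sym}_{-1}$. The functions $\vs_T$ are defined by
\eqref{vs}.

For a word $u$ of length $n$, let $\sigma(u)\in\fS_n$ list the positions of
$u$ in increasing order of their letters, with ties broken from left to right.

\begin{lemma}\label{sort}
For $w\in\fS_n$ and $\al\vDash n$ we have
\begin{gather}
\sum_{\sigma(u)=w}x_u=q^{\ell(w)}F_{c(w)},\label{words}\\
h_\al=\sum_{\des(w^{-1})\subseteq\des(\al)}q^{\ell(w)}F_{c(w)}
=\sum_{\des(T)\subseteq\des(\al)}\vs_T,\label{h}
\end{gather}
where $T$ runs over the standard tableaux with $n$ boxes.
\end{lemma}

\begin{proof}
We have $\sigma(u)=w$ exactly when $u_{w(1)}\leq\cdots\leq u_{w(n)}$, with
strict inequalities at the descents of $w$. In that case, for $i<j$, we have
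$u_i>u_j$ if and only if $j$ precedes $i$ in $w$. Hence
$x_u=q^{\ell(w)}x_{u_{w(1)}}\cdots x_{u_{w(n)}}$ and $\des(u)=\des(w^{-1})$.
Summing over $u$ gives \eqref{words}. By definition, $h_\al$ is the sum of
$x_u$ over the words of length $n$ with $\des(u)\subseteq\des(\al)$. Grouping
them by $w=\sigma(u)$, and then by $T=P(w)$ using (RS2), gives \eqref{h}.
\end{proof}

\section{The $q$-analogue of the Poirier-Reutenauer algebra}

The results of this section are due to Li \cite[\S\S3, 4]{Li}, and to
\cite{MR,PR} for $q=1$. We include proofs so that nothing is quoted from
\cite{Li}. They are not used in showing that the $\vs_T$ span $\ms{OSym}$.

In a graded $q$-Hopf algebra, tensors are multiplied by the rule
$(y\ot z)(y'\ot z')=q^{|z||y'|}yy'\ot zz'$, where $|\cdot|$ is the degree. For
a word $u$ with distinct letters, let $\st(u)$ be the permutation whose letters
are in the same relative order. The algebra $\ms{MR}'_q$ has all permutations
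as a basis, and for $w\in\fS_m$, $w'\in\fS_{n-m}$ its operations are
\[
w*'_qw'=\sum_vq^{\,\mathrm{cr}(v)}v,\qquad
\Delta'(w)=\sum_{w=yz}\st(y)\ot\st(z).
\]
Here $v$ runs over the shuffles of $w$ with the word $\overline{w'}$ obtained
by adding $m$ to each letter of $w'$, and $\mathrm{cr}(v)$ counts the pairs in
which a letter of $\overline{w'}$ precedes a letter of $w$. Since
$\ell(v)=\ell(w)+\ell(w')+\mathrm{cr}(v)$, in the basis
$\widehat w=q^{\ell(w)}w$ the product is the ordinary shifted shuffle:
\begin{equation}\label{shuffle}
\widehat w*'_q\widehat{w'}=\sum_v\widehat v .
\end{equation}
To cut a shuffle $v$ in two is to write $w=yz$ and $\overline{w'}=y'z'$, and to
shuffle $y$ with $y'$ and $z$ with $z'$. Then $\mathrm{cr}(v)$ is the sum of the
counts for these two shuffles and $|z||y'|$. So $\ms{MR}'_q$ is a connected
graded $q$-bialgebra, and hence a $q$-Hopf algebra. The coproduct of
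$\ms{QSym}_q$ is the undeformed one,
$\Delta'(F_{c(w)})=\sum_{w=yz}F_{c(y)}\ot F_{c(z)}$.

Define $\pi'_q:\ms{MR}'_q\to\ms{QSym}_q$ by $\pi'_q(w)=F_{c(w)}$, and let
$\ms{PR}'_q$ be the span of the elements
\[
c_q(T)=\sum_{P(w)=T}\widehat w .
\]
Thus $\pi'_q(c_q(T))=\vs_T$.

We recall some facts from \cite[Chapters 2, 3]{Ful}. Two words with distinct
letters are \emph{Knuth equivalent} if they have the same insertion tableau.
This relation is preserved by concatenation, by order-preserving relabelling,
and by restriction to an interval of letters. Let $\row(S)$ be the word
obtained by reading the rows of a skew tableau $S$ from the bottom row to the
top row. The \emph{rectification} of $S$ is $\rect(S)=P(\row(S))$, and it
equals $S$ if the shape is a partition. For $T\in\SYT(\la)$ and
$S\in\SYT(\nu/\la)$, let $(T)_S\in\SYT(\nu)$ agree with $T$ on $\la$ and with
$S+|\la|$ on $\nu/\la$.

\begin{proposition}\label{hopf}
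The map $\pi'_q$ is a morphism of $q$-Hopf algebras, and $\ms{PR}'_q$ is a
$q$-Hopf subalgebra of $\ms{MR}'_q$. For $T_1\in\SYT(\la)$ and any standard
tableau $T_2$,
\begin{equation}\label{product}
c_q(T_1)*'_qc_q(T_2)=\sum_\nu\ \sum_{\substack{S\in\SYT(\nu/\la)\\ \rect(S)=T_2}}
c_q\bigl((T_1)_S\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Words $u,u'$ of lengths $m,n-m$ satisfy $\sigma(u)=w$ and $\sigma(u')=w'$ if
and only if $\sigma(uu')$ is a shuffle of $w$ and $\overline{w'}$. So $\pi'_q$
is multiplicative by \eqref{words} and \eqref{shuffle}. It respects the
coproducts by their definitions.

Let $m=|\la|$. By \eqref{shuffle}, the left side of \eqref{product} is the sum
of $\widehat v$ over those $v$ whose subwords of letters $\leq m$ and of
letters $>m$ have, after standardization, the insertion tableaux $T_1$ and
$T_2$. These conditions are unchanged if $v$ is replaced by the Knuth
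equivalent word $\row(P(v))$. They then say that $P(v)=(T_1)_S$ with
$\rect(S)=T_2$. This proves \eqref{product}.

Let $w\in\fS_m$ and $w'\in\fS_{n-m}$. For each $m$-element set
$I\subseteq[n]$, let $v_I=yz\in\fS_n$ be the permutation such that $y$ has the
letters $I$, $\st(y)=w$ and $\st(z)=w'$. Then
$\ell(v_I)=\ell(w)+\ell(w')+d(I)$, where $d(I)$ counts the pairs $i>j$ with
$i\in I$ and $j\in[n]\setminus I$. The coefficient of
$\widehat w\ot\widehat{w'}$ in $\Delta'(c_q(T))$ is therefore
$\sum_{I:\,P(v_I)=T}q^{d(I)}$, which depends only on $P(w)$ and $P(w')$. Hence
$\Delta'(c_q(T))\in\ms{PR}'_q\ot\ms{PR}'_q$. The assertions about antipodes are
automatic for connected graded bialgebras.
\end{proof}

\begin{remark}
Let $\ms{MR}_q$ be the graded dual of $\ms{MR}'_q$, with the dual basis again
denoted by permutations. Since
$\langle c_q(T),q^{-\ell(w)}w\rangle=\delta_{P(w),T}$, the annihilator $J_q$ of
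the direct summand $\ms{PR}'_q$ is spanned by the elements
$w'-q^{\ell(w')-\ell(w)}w$ with $P(w)=P(w')$. So $\ms{PR}_q=\ms{MR}_q/J_q$ is
the $q$-Hopf algebra dual to $\ms{PR}'_q$, which is \cite[Theorem 4.2]{Li}.
\end{remark}

\section{The odd symmetric functions}

\subsection{Counting bumps}
The following lemma is the only sign computation in the proof of the theorem.

\begin{lemma}\label{bump}
Let $w\in\fS_n$, and let $P=P(w)$ and $Q=Q(w)$ have shape $\la$. Then $P$ is
obtained from the filling $w\circ Q$ by $b(\la)$ exchanges of two entries.
Consequently
\[
\ell(w)\equiv\inv(P)+\inv(Q)+b(\la)\pmod 2 .
\]
\end{lemma}

\begin{proof}
In $w\circ Q$, each letter $w(j)$ waits in the box $B_j$ that its insertion
will create. Run the algorithm inside this filling, using $B_j$ during the
$j$th insertion to hold the letter that is currently being inserted. A bump
then exchanges the entry of $B_j$ with the entry of one of
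$B_1,\dots,B_{j-1}$. The letter that is finally appended belongs in $B_j$, and
it is already there. So after $n$ insertions the filling is $P$. If $B_j$ lies
in row $i$, the $j$th insertion makes $i-1$ bumps, which gives $b(\la)$
exchanges in all. The word of $w\circ Q$ is the product in $\fS_n$ of $w$ and
the word of $Q$, so the congruence follows by taking signs.
\end{proof}

\begin{example}
For $w=4132$ we have $\la=(2,1,1)$ and $b(\la)=3$. The second insertion makes
the first exchange below, and the fourth insertion makes the other two.
\[
Q=\begin{matrix}1&3\\2\\4\end{matrix}\ ,\qquad
w\circ Q=\begin{matrix}4&3\\1\\2\end{matrix}
\ \longrightarrow\ \begin{matrix}1&3\\4\\2\end{matrix}
\ \longrightarrow\ \begin{matrix}1&2\\4\\3\end{matrix}
\ \longrightarrow\ \begin{matrix}1&2\\3\\4\end{matrix}=P .
\]
\end{example}

Put $s_\la=\vs_{T_\la}$. The case $q=-1$ of the next result contains Li's
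theorem.

\begin{theorem}\label{main}
Suppose that $q^2=1$. For every $T\in\SYT(\la)$ we have
\begin{equation}\label{schur}
\vs_T=q^{\inv(T)}s_\la,\qquad
s_\la=q^{b(\la)}\sum_{Q\in\SYT(\la)}q^{\inv(Q)}F_{c(Q)},
\end{equation}
and $\vs_T$ lies in $\ms{Sym}_q$. The map $\pi'_q$ restricts to a surjection
$\ms{PR}'_q\to\ms{Sym}_q$ of $q$-Hopf algebras.
\end{theorem}

\begin{proof}
By (RS1), (RS2) and Lemma \ref{bump},
\[
\vs_T=\sum_{Q\in\SYT(\la)}q^{\inv(T)+\inv(Q)+b(\la)}F_{c(Q)} .
\]
Since $\inv(T_\la)=0$, this is \eqref{schur}. Hence for $\mu\vdash n$ the
expansion \eqref{h} becomes
\begin{equation}\label{kostka}
h_\mu=\sum_{\des(T)\subseteq\des(T_\mu)}q^{\inv(T)}s_{\sh(T)} .
\end{equation}

Let $T$ occur in this sum, and let $j$ lie in row $i$ of $T$. The first entry
of each of the rows $2,\dots,i$ is at most $j$, and its predecessor lies in a
higher row. So $T$, and therefore $T_\mu$, has at least $i-1$ descents smaller
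than $j$. This means that $j$ lies in row $i$ or lower in $T_\mu$. Summing over
$j$ gives $b(\sh(T))\leq b(\mu)$, with equality only for $T=T_\mu$. Thus
\eqref{kostka} expresses $s_\mu$ as $h_\mu$ minus a linear combination of
functions $s_\la$ with $b(\la)<b(\mu)$. By induction on $b(\mu)$, every $s_\mu$
lies in $\ms{Sym}_q$, and hence so does every $\vs_T$. Conversely, every
$h_\al$ is a sum of functions $\vs_T$ by \eqref{h}. So
$\pi'_q(\ms{PR}'_q)=\ms{Sym}_q$, and the map is a morphism by Proposition
\ref{hopf}.
\end{proof}

\subsection{Odd Schur functions and their products}
Still assuming $q^2=1$, put
\[
K_{\la\mu}=\sum_{\substack{T\in\SYT(\la)\\ \des(T)\subseteq\des(\mu)}}q^{\inv(T)} .
\]
Then \eqref{kostka} reads $h_\mu=\sum_\la K_{\la\mu}s_\la$, and we have just
seen that the matrix $(K_{\la\mu})$ is unitriangular.

\begin{corollary}
If $q^2=1$, the $s_\la$ form a basis of $\ms{Sym}_q$. For $q=-1$ they are the
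odd Schur functions of \cite[\S3.3]{EK}.
\end{corollary}

\begin{proof}
The $s_\la$ span by Theorem \ref{main}. They are independent because, by
\eqref{schur}, the coefficient of $x_1^{\mu_1}x_2^{\mu_2}\cdots$ in $s_\la$ is
$q^{b(\la)}K_{\la\mu}$.

It remains to compare definitions. The algebra of \cite{EK} is the free algebra
on $H_1,H_2,\dots$ modulo the radical of the form
$(H_\al,H_\be)=\sum_wq^{\ell(w)}$. Here $w$ runs over the minimal double coset
representatives, that is, $\des(w^{-1})\subseteq\des(\al)$ and
$\des(w)\subseteq\des(\be)$. By \eqref{h}, this number is the coefficient of
$x_1^{\be_1}x_2^{\be_2}\cdots$ in $h_\al$. Such coefficients determine an
element of $\ms{QSym}_q$, so $H_n\mapsto h_n$ identifies that algebra with
$\ms{Sym}_q$.

The odd Schur functions are defined by $h_\mu=\sum_\la OK_{\la\mu}s_\la$. The
odd Kostka number $OK_{\la\mu}$ is the sum of
$(-1)^{\ell(\row(U))+\ell(\row(T_\la))}$ over the semistandard tableaux $U$ of
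shape $\la$ and content $\mu$. Standardization, which numbers equal entries
from left to right, preserves $\ell(\row(U))$ and maps these $U$ bijectively
to the $T\in\SYT(\la)$ with $\des(T)\subseteq\des(\mu)$. As $\row(T)$ is the
product of the word of $T$ and $\row(T_\la)$, the sign attached to $U$ is
$(-1)^{\inv(T)}$. Hence $OK_{\la\mu}=K_{\la\mu}$.
\end{proof}

The odd Littlewood-Richardson rule, in the form given in \cite[\S5.2]{Li}, is
the case $q=-1$ of the following.

\begin{corollary}
If $q^2=1$, then for all partitions $\la$ and $\mu$,
\[
s_\la s_\mu=\sum_\nu\Biggl(\,\sum_{\substack{S\in\SYT(\nu/\la)\\ \rect(S)=T_\mu}}
q^{\inv((T_\la)_S)}\Biggr)s_\nu .
\]
\end{corollary}

\begin{proof}
Apply $\pi'_q$ to \eqref{product} with $T_1=T_\la$ and $T_2=T_\mu$, and use
\eqref{schur}.
\end{proof}

\begin{remark}
It is left open in \cite[Proposition 4.4]{Li} whether
$\pi'_q(\ms{PR}'_q)\subseteq\ms{Sym}_q$ for general $q$. This can fail. By
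\eqref{h}, the component of $\ms{Sym}_q$ of degree $4$ is spanned by the eight
sums $\sum_{\des(w^{-1})=D}q^{\ell(w)}F_{c(w)}$ with $D\subseteq[3]$. They are
$F_4$, $q^6F_{1111}$,
\begin{gather*}
qF_{13}+q^2F_{22}+q^3F_{31},\qquad q^3F_{112}+q^4F_{121}+q^5F_{211},\\
(q+q^4)F_{22}+q^2(F_{13}+F_{31})+q^3F_{121},\\
(q^2+q^5)F_{121}+q^3F_{22}+q^4(F_{112}+F_{211}),
\end{gather*}
and the two obtained from the first line by reversing the compositions. Take
$k=\mathbb{Z}/97\mathbb{Z}$ and $q=2$. All eight are killed by the linear form
\[
F_4,F_{1111}\mapsto0,\quad F_{13},F_{31}\mapsto-40,\quad F_{22}\mapsto3,\quad
F_{121}\mapsto9,\quad F_{112},F_{211}\mapsto-23 .
\]
The permutations with insertion tableau $T_{(2,2)}$ are $3142$ and $3412$, so
$\vs_{T_{(2,2)}}=q^3F_{121}+q^4F_{22}$. This is sent to $120\neq0$, and
therefore does not lie in $\ms{Sym}_q$. By specialization, the inclusion also
fails over $\mathbb{Z}[q,q^{-1}]$.
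\end{remark}

\end{document}
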